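\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cA{\mathcal A}
\def\cV{\mathcal V}
\def\fp{\mathfrak p}
\def\g{{\bf g}}
\def\lexc{\le_{\rm exc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Uniform bounds for greatest common divisors]{Uniform bounds for greatest common divisors of meromorphic functions and Nevanlinna theory in codimension two}
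\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Zariski dense entire curve $f$ in any projective variety meets every closed subset of codimension at least two with reduced counting function at most $c\,T_f(r)$, where $c$ does not depend on the subset. This follows from Vojta's conjectured gcd inequality, which we prove for reduced counting functions, with the predicted constants, away from a hypersurface determined by the differential equations of the curve. For algebraically independent meromorphic functions, the factor $o(k)$ in the asymptotic gcd theorem of Levin and Wang is thereby replaced by a constant. We also obtain the Ailon--Rudnick bound for meromorphic functions and, up to a constant depending on the curve, Cartan's theorem with truncation level one.
\end{abstract}
\thanks{2020 {\it Mathematics Subject Classification}: Primary 32H30; Secondary 11J97, 12H05}
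\maketitle

\section{Introduction}

We bound the number of common zeros of two coprime polynomials, evaluated at a fixed tuple of meromorphic functions, by a quantity that does not depend on the polynomials. Geometrically, the problem is to estimate how often an entire curve passes through a subvariety of codimension at least two. The basic result on this problem concerns semi-abelian varieties; the compact case is due to Yamanoi \cite{Yam}.

\begin{theorem}[Noguchi, Winkelmann, Yamanoi \cite{NWY}]
If $f:\CC\to A$ is a Zariski dense entire curve in a semi-abelian variety and $Y\subset A$ has codimension at least $2$, then $N_f(Y,r)\lexc\epsilon T_f(r)$ for every $\epsilon>0$.
\end{theorem}

Throughout, $\lexc$ denotes an inequality valid for $r$ outside a set of finite measure. This set may depend on all the data. The remaining notation is recalled in Section~\ref{background}.

For $A=(\CC^*)^n$ this is a theorem about functions without zeros or poles. Levin and Wang gave another proof of that case and found a substitute for general meromorphic functions.

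\begin{theorem}[Levin, Wang \cite{LW}]\label{tLW}
Let $F,G\in\CC[x_1,\dots,x_n]$ be coprime and nonconstant, with $F(0)\ne0$. Let $g_1,\dots,g_n$ be meromorphic functions, multiplicatively independent modulo constants. Given $\epsilon>0$, for all large $k$,
\[
N_{\gcd}(F(g_1^k,\dots,g_n^k),G(g_1^k,\dots,g_n^k),r)\lexc \epsilon k\max_iT_{g_i}(r).
\]
\end{theorem}

This confirmed a prediction of Pasten and Wang \cite{PW} and improved on work of Guo and Wang \cite{GW1}. The theorem and its later developments \cite{GW2,RW} rely on the curve being highly ramified over the boundary of the torus. Vojta's conjecture \cite{Voj}, applied to blow-ups as in \cite{Sil,PW}, predicts much more. Let $B\subset\PP^n$ be the union of the coordinate hyperplanes and put $\TT=\PP^n\setminus B$. If $\g=[1:g_1:\dots:g_n]$ is Zariski dense and $Y\subset\TT$ is smooth of codimension $\kappa\ge2$, the conjecture gives
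\begin{equation}\label{vojta}
(\kappa-1)N_\g(Y,r)\lexc N^{(1)}_\g(B,r)+\epsilon T_\g(r).
\end{equation}
The essential feature of \eqref{vojta} is that its right-hand side does not involve $Y$, whereas the First Main Theorem gives a bound that grows with the degree of $Y$. For an arbitrary curve, sufficiently general $Y$ were treated by Huynh and Vu \cite{HV}, but we know of no published bound valid for all $Y$. Our main result is such a bound.

\begin{theorem}\label{main}
Let $X$ be a complex projective variety and let $f:\CC\to X$ be a holomorphic map with Zariski dense image. There is a constant $c$ such that
\[
N^{(1)}_f(Y,r)\lexc c\,T_f(r)
\]
for every Zariski closed subset $Y\subset X$ of codimension at least $2$.
\end{theorem}

Here $N^{(1)}_f(Y,r)$ counts the points of $f^{-1}(Y)$ without multiplicity. Nothing is assumed about $X$, or about the growth or ramification of $f$. We deduce Theorem~\ref{main} from the following form of \eqref{vojta}.

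\begin{theorem}\label{sharp}
Let $g_1,\dots,g_n$, $n\ge2$, be algebraically independent meromorphic functions. There is a proper Zariski closed subset $Z\subset\TT$, depending only on the set of algebraic differential equations satisfied by $(g_1,\dots,g_n)$, with the following property. For every closed $Y\subset\TT$ of codimension $\kappa\ge2$ and every $\epsilon>0$,
\[
(\kappa-1)N^{(1)}_\g(Y\setminus Z,r)\lexc N^{(1)}_\g(B,r)+\epsilon T_\g(r).
\]
\end{theorem}

A multiplicative independence condition makes the exceptional set disappear.

\begin{corollary}\label{noZ}
Suppose that no monomial $g_1^{i_1}\cdots g_n^{i_n}$ with $(i_1,\dots,i_n)\in\ZZ^n\setminus\{0\}$ lies in the field generated over $\CC$ by the functions $g_i'/g_i$ and their derivatives. Then Theorem~\ref{sharp} holds with $Z=\emptyset$.
\end{corollary}

We turn to greatest common divisors. In the next statement $T_{\gcd}$ includes both the common zeros, with multiplicity, and the proximity term. The bound is independent of the degrees and coefficients of the polynomials.

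\begin{theorem}\label{fewnomial}
Let $g_1,\dots,g_n$, $n\ge 2$, be algebraically independent meromorphic functions. There is a constant $c$ with the following property. If $F,G\in\CC[x_1,\dots,x_n]$ are coprime, $F(0)\ne0$, and $F$ has $\ell+1\ge2$ terms, then
\[
T_{\gcd}(F(g_1,\dots,g_n),G(g_1,\dots,g_n),r)\lexc c\,\ell^2\,T_\g(r).
\]
In particular, for all positive integers $k_1,\dots,k_n$,
\begin{equation}\label{powers}
T_{\gcd}(F(g_1^{k_1},\dots,g_n^{k_n}),G(g_1^{k_1},\dots,g_n^{k_n}),r)\lexc c\,\ell^2\,T_\g(r).
\end{equation}
\end{theorem}

Thus for algebraically independent functions the factor $\epsilon k$ in Theorem~\ref{tLW} becomes a constant. Ailon and Rudnick \cite{AR} proved that $\deg\gcd(f^k-1,g^k-1)$ is bounded when $f$ and $g$ are multiplicatively independent polynomials. We obtain the same bound for all meromorphic functions.

\begin{corollary}\label{AR}
Let $f$ and $g$ be multiplicatively independent meromorphic functions. There is a constant $c$ such that, for all $k,l\ge1$,
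\[
N_{\gcd}(f^k-1,g^l-1,r)\lexc c\max\{T_f(r),T_g(r)\}.
\]
\end{corollary}

\begin{remark}
These bounds have the right order of magnitude. Let $\phi$ and $a$ be entire functions of finite order that satisfy no joint algebraic differential equation, and put $g_1=e^\phi$, $g_2=1+a(g_1-1)$. Corollary~\ref{noZ} applies to this pair. We have $N^{(1)}_\g(B,r)\le(1+o(1))T_\g(r)$, while the second main theorem for $g_1$ gives $(1-\epsilon)T_\g(r)\lexc N^{(1)}_\g(\{(1,1)\},r)$. So the coefficient of $N^{(1)}_\g(B,r)$ in Corollary~\ref{noZ} cannot be lowered, and $c$ cannot be replaced by $\epsilon$ in the other statements.
\end{remark}

Theorem~\ref{main} also gives several other cases of Vojta's conjecture, up to a multiple of $T_f(r)$ that is independent of the targets.

\begin{theorem}\label{smt}
Let $f:\CC\to X$ be a Zariski dense entire curve in a smooth projective variety of dimension $n\ge2$. There is a constant $c$ such that the following hold.
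\begin{enumerate}
\item For any distinct points $p_1,\dots,p_q\in X$,
\[
\sum_{j=1}^qT_{p_j,f}(r)\lexc c\,T_f(r).
\]
\item For every reduced effective divisor $D$ on $X$,
\[
N^{(2)}_f(D,r)-N^{(1)}_f(D,r)\lexc c\,T_f(r).
\]
\item If $X=\PP^n$, then for any hyperplanes $H_1,\dots,H_q$ in general position,
\[
(q-c)T_f(r)\lexc N^{(1)}_f(H_1+\dots+H_q,r).
\]
\end{enumerate}
\end{theorem}

Part (a) bounds the canonical height of $f$ on all blow-ups of $X$ in distinct points; a hypersurface through the points gives only $O(q^{1-1/n})T_f(r)$. In Cartan's theorem the truncation level is $n$, and (c) is conjectured to hold with $c=n+1+\epsilon$.

\begin{remark}
We do not prove \eqref{vojta} in full. Theorem~\ref{sharp} ignores multiplicities on the left, and the points of $Y\cap Z$ are estimated only by the First Main Theorem. This is why $c$ depends on the curve, and why no degeneracy statement follows. Also, \eqref{powers} requires algebraic independence. It therefore says nothing about polynomials $g_i$, for which uniform bounds are known for special $F$ and $G$ \cite{Ost}.
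\end{remark}

The arithmetic models for these questions are the theorems of Bugeaud, Corvaja and Zannier \cite{BCZ} and of Levin \cite{Lev}. They rest on Schmidt's Subspace Theorem, and \cite{LW} uses its analogue, Cartan's theorem. Our proof of Theorem~\ref{sharp} uses instead a single differential polynomial $P$ of high order, which vanishes to high order on every arc through $Y$ and has mild poles along $B$. Its construction is based on the averaging phenomenon for jet differentials discovered by Demailly \cite{Dem}, in the algebraic form due to Merker \cite{Mer} and Cadorel \cite{Cad}. The conditions along $B$ are imposed by a law of large numbers, as in Faltings and W\"ustholz \cite{FW}; pole conditions depending on the order of contact also appear in \cite{CDR}.

The difficulty, as always with jet differentials, is that $P$ may vanish identically on $\g$. Following the idea of Siu \cite{Siu}, one can differentiate $P$ along vector fields until it no longer does. But we have no useful bound for the number of differentiations, and each might reduce the vanishing along $Y$. The main new point, Theorem~\ref{key}, is that a suitably chosen derivative loses no vanishing at all outside a set $Z$ which is independent of $P$. We prove this by studying the indicial equations of the linearized differential equations of $\g$.

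Section~\ref{background} fixes notation and collects auxiliary facts. Section~\ref{sKey} contains the two key theorems, from which the results above are derived in Section~\ref{sMain}. Section~\ref{moving} treats polynomials whose coefficients are small functions.

\section{Background material}\label{background}

\subsection{Nevanlinna theory}
We use the standard functions $m$, $N$, $N^{(\ell)}$ and $T$, for $r\ge1$, as in \cite{LW,Ru}. For a curve $f$ in a projective variety, $T_f(r)$ is taken with respect to a fixed projective embedding. For a closed subscheme $Y$ we write $T_{Y,f}=m_f(Y,\cdot)+N_f(Y,\cdot)$. If $Y$ is any set with discrete preimage, then
\[
N^{(1)}_f(Y,r)=\sum_{z\in f^{-1}(Y),\ |z|\le r}\log\frac r{|z|},
\]
where the term for $z=0$ is read as $\log r$. For meromorphic functions $a$ and $b$, the function $N_{\gcd}(a,b,r)$ counts each $z$ with multiplicity $\min\{\ord^+_za,\ord_z^+b\}$, and
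\[
T_{\gcd}(a,b,r)=N_{\gcd}(a,b,r)+\int_0^{2\pi}\log^+\frac1{\max\{|a|,|b|\}(re^{i\vartheta})}\,\frac{d\vartheta}{2\pi}.
\]

Besides the First Main Theorem we need two classical results.

\begin{lemma}[Lemma on the logarithmic derivative]\label{LLD}
Let $g$ be a nonconstant meromorphic function and $h=(g'/g)^{(j)}$, $j\ge0$. Then $m_h(\infty,r)\lexc O(\log^+T_g(r)+\log r)$.
\end{lemma}

\begin{theorem}[Cartan]\label{cartan}
Let $f:\CC\to\PP^\ell$ be linearly nondegenerate and let $H_1,\dots,H_q$ be hyperplanes in general position. Then
\[
(q-\ell-1)T_f(r)\lexc\sum_{j=1}^qN_f^{(\ell)}(H_j,r)+O(\log^+T_f(r)+\log r).
\]
\end{theorem}

A Zariski dense curve $f$ in a variety of dimension at least $2$ is not rational, so $\log r=o(T_f(r))$. Note also that $\g^{-1}(B)$ is the set of points where some $g_i$ has a zero or a pole, and that $N_\g^{(1)}(B,r)\le(n+1)T_\g(r)+O(1)$.

\subsection{Differential polynomials}
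Put
\[
\cR_k=\CC[x_1^{\pm1},\dots,x_n^{\pm1}][y_{ij}:1\le i\le n,\ 1\le j\le k],\qquad \cR=\bigcup_k\cR_k,
\]
with the derivation $\partial x_i=x_iy_{i1}$, $\partial y_{ij}=y_{i,j+1}$. For $P\in\cR$ and a tuple $\varphi=(\varphi_1,\dots,\varphi_n)$ of nonzero meromorphic functions or germs, $P[\varphi]$ is obtained by substituting
\[
x_i=\varphi_i,\qquad y_{ij}=(\log\varphi_i)^{(j)}.
\]
Thus $(\partial P)[\varphi]=P[\varphi]'$. We give $y_{ij}$ the weight $j$. The monomials $y^\alpha\in\cR_k$ of weight at most $w$ are indexed by
\[
\cI=\cI(k,w)=\Big\{\alpha=(\alpha_{ij})\in\ZZ_{\ge0}^{nk}:\sum_{i,j}j\alpha_{ij}\le w\Big\}.
\]
For $\alpha\in\cI$ we put $\alpha_i=\sum_j\alpha_{ij}$. The next lemma, a version of Demailly's computation \cite{Dem}, says that the $\alpha_i$ are usually close to one common value.

\begin{lemma}\label{LLN}
Given $\eta>0$ and $d_0\ge1$, there are positive integers $k$, $w$ and $d\ge d_0$ such that the numbers $\delta_\alpha=\max_i|\alpha_i/d-1|$ satisfy
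\[
\sum_{\alpha\in\cI}\delta_\alpha^{\,n+1}\le\eta\,|\cI|.
\]
\end{lemma}

\begin{proof}
Put $N=nk$, $h_k=1+\frac12+\dots+\frac1k$ and $d=\lfloor wh_k/(N+1)\rfloor$. Fix $k$ and let $w\to\infty$. The points $(j\alpha_{ij}/w)$ become equidistributed in the simplex $\{u_{ij}\ge0,\ \sum u_{ij}\le1\}$. Hence the mean of $|\alpha_i/d-1|^{n+1}$ tends to the expectation $\mathbb E|S_i-1|^{n+1}$ for the uniform measure, where
\[
S_i=\frac1{h_k}\sum_{j=1}^k\frac{U_{ij}}j,\qquad U_{ij}=(N+1)u_{ij}.
\]
Dirichlet's integral gives
\[
\mathbb E\,U_{ij}^p=\frac{p!\,(N+1)^p}{(N+1)\cdots(N+p)}\le p!,\qquad
\mathbb E\,U_{ij}U_{ij'}=\frac{N+1}{N+2}<1\quad(j\ne j').
\]
So $\mathbb E S_i=1$ and $\mathbb E(S_i-1)^2\le h_k^{-2}\sum_jj^{-2}$, which tends to $0$ as $k\to\infty$. By convexity $\mathbb E S_i^{2n}\le(2n)!$. The Cauchy--Schwarz inequality now shows that $\mathbb E|S_i-1|^{n+1}\to0$. It remains to take first $k$ and then $w$ large.
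\end{proof}

\subsection{Logarithmic jet differentials}\label{jets}
Let $X$ be a smooth projective variety of dimension $n$ with a simple normal crossing divisor $D$, given locally by $u_1\cdots u_s=0$ in coordinates $u_1,\dots,u_n$. The logarithmic jet differentials of order $k$ and weight at most $w$ form a vector bundle $\cE_{k,w}(X,D)$. Its local sections are the polynomials of weight at most $w$, with regular coefficients, in the derivatives of orders $1,\dots,k$ of
\[
\log u_1,\dots,\log u_s,\ u_{s+1},\dots,u_n.
\]
It has a filtration by subbundles with quotients
\begin{equation}\label{graded}
\Sym^{l_1}\Omega\otimes\dots\otimes\Sym^{l_k}\Omega,\qquad \sum_j jl_j\le w,
\end{equation}
where $\Omega=\Omega^1_X(\log D)$; see \cite{GG,DL}. The bundle $\cE_{k,w}(\PP^n,B)$ is trivial, with basis $y^\alpha$, $\alpha\in\cI$.

We count sections using two elementary facts.

\begin{lemma}\label{cohomology}
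Let $X$ be smooth and projective of dimension $n$.
\begin{enumerate}
\item If a vector bundle $\mathcal F$ has a filtration with quotients $M_\alpha$, then $h^0(\mathcal F)\ge\sum_\alpha(h^0(M_\alpha)-h^1(M_\alpha))$.
\item For fixed divisors $D_1,\dots,D_s$ and arbitrary integers $m_j$, we have $h^i(\sum m_jD_j)=O((1+\max|m_j|)^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The long exact sequence shows that $h^0-h^1$ is superadditive in short exact sequences, which gives (a). For (b), write each $D_j$, up to linear equivalence, as a difference of smooth very ample divisors. Adding or subtracting one of these changes $h^i$ by at most the sum of two cohomology dimensions on that divisor. Now use induction on $n$.
\end{proof}

\section{Key Theorems}\label{sKey}

\subsection{The auxiliary differential polynomial}
For $\mu\in\ZZ^n$ write $|\mu|=\sum|\mu_i|$.

\begin{theorem}\label{aux}
Let $Y\subset\TT$ be closed of codimension $\kappa\ge2$ and let $\epsilon>0$. There are an integer $d\ge1$ and a nonzero $P\in\cR$ with the following properties.
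\begin{enumerate}
\item As a function of $x_1,\dots,x_n$, $P$ is a polynomial of degree at most $\epsilon d$.
\item If $\varphi:(\CC,0)\to\TT$ is a holomorphic germ with $\varphi(0)\in Y$, then
\[
\ord_0P[\varphi]\ge(\kappa-1)d.
\]
\item If $\varphi$ is a tuple of nonzero meromorphic germs and $\mu=(\ord_0\varphi_i)_i\ne0$, then
\[
\ord_0P[\varphi]\ge-(1+2\epsilon|\mu|)d.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Blow up the reduced closure of $Y$ and take a log resolution. This gives a birational morphism $\rho:X\to\PP^n$, with $X$ smooth and projective, such that $B'=\rho^{-1}(B)$ is a simple normal crossing divisor and $\rho$ is the ordinary blow-up of $Y$ near a general point of each component of $Y$. Let $R$ be the divisor of $\rho^*(\bigwedge_i dx_i/x_i)$ as a section of $\det\Omega$, where $\Omega=\Omega_X^1(\log B')$. It is effective, and it has multiplicity at least $\kappa-1$ along the exceptional divisor over a general point of each component of $Y$. Let $H$ be the pullback of the hyperplane at infinity.

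Choose a smooth projective birational model $\tilde X\to X$ on which a rational section of the flag bundle of $\Omega$ becomes a morphism. We omit pullbacks to $\tilde X$ from the notation. On $\tilde X$ the bundle $\Omega$ has a filtration with line bundle quotients $L_1,\dots,L_n$, and $\sum L_i\sim R$. Since $H$ is big, there are an ample divisor $A$ on $\tilde X$ and an integer $q\ge1$ with $qH-A$ effective. The positive constants $c_1,c_2,\delta_0,d_0$ below depend only on these choices and on $\epsilon$.

Let $k,w,d$ be given by Lemma~\ref{LLN}, with $\eta$ to be chosen. Put $e=\lfloor\epsilon d/q\rfloor$, $\cE=\cE_{k,w}(X,B')$ and
\[
\cV=H^0(X,\cE\otimes\cO(eqH-dR)).
\]

\emph{Step 1. Every $P\in\cV$ satisfies {\rm(a)} and {\rm(b)}.} The map $\rho$ is an isomorphism outside a subset of $\PP^n$ of codimension at least $2$. Hence $P=\sum_{\alpha\in\cI}P_\alpha(x)y^\alpha$, where the $P_\alpha$ are polynomials of degree at most $eq\le\epsilon d$. This is (a).

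Suppose that $\varphi(0)$ is a general point of a component of $Y$ and that $\varphi$ is not contained in $Y$. Then $\varphi$ lifts to a holomorphic germ in $X\setminus B'$ centered on the exceptional divisor, with local equation $u=0$, say. There $P$ is the product of $u^{(\kappa-1)d}$ and a regular jet differential, so (b) holds for $\varphi$. Such germs realize every finite jet at $\varphi(0)$. Thus the polynomials $\partial^lP$, $l<(\kappa-1)d$, vanish for all $y$ and for $x$ in a dense subset of $Y$. They therefore vanish for all $x\in Y$, which is (b).

\emph{Step 2. The dimension of $\cV$.} By the projection formula, $\cV$ contains $H^0(\tilde X,\cE\otimes\cO(eA-dR))$. By \eqref{graded}, the last bundle has a filtration with line bundle quotients
\[
M_\alpha=eA+\sum_{i=1}^n(\alpha_i-d)L_i,\qquad\alpha\in\cI.
\]
The class of $M_\alpha/d$ differs from the ample class $(\epsilon/q)A$ by $O(\delta_\alpha+1/d)$. So if $d\ge d_0$ and $\delta_\alpha\le\delta_0$, then $M_\alpha-K_{\tilde X}$ is ample, and Kodaira vanishing and Riemann--Roch give
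\[
h^1(M_\alpha)=0,\qquad h^0(M_\alpha)\ge2c_1d^n.
\]
At most $\eta\delta_0^{-n-1}|\cI|$ indices have $\delta_\alpha>\delta_0$. For these, Lemma~\ref{cohomology}(b) gives $h^1(M_\alpha)\le c_2d^n\delta_\alpha^{n+1}$. By Lemma~\ref{cohomology}(a), for small $\eta$,
\begin{equation}\label{dimV}
\dim\cV\ge\big(2c_1(1-\eta\delta_0^{-n-1})-c_2\eta\big)d^n|\cI|\ge c_1d^n|\cI|.
\end{equation}

\emph{Step 3. The conditions at the boundary.} Let $\cA$ be the complex span of the $y^\alpha$, $\alpha\in\cI$. Fix $\mu\in\ZZ^n\setminus\{0\}$ and choose $\lambda\in GL_n(\CC)$ with $\lambda\mu=(1,0,\dots,0)$. Let $\varphi$ be a germ in the variable $t$ with vector of orders $\mu$, and put $\psi=\lambda\log\varphi$. Then $\psi_2,\dots,\psi_n$ are holomorphic, and $e^{\psi_1}$ is holomorphic with a simple zero. Define $b_{ij}\in\CC[y]$, depending only on $\lambda$, by the universal formulas
\[
b_{1j}[\varphi]=e^{-\psi_1}(e^{\psi_1})^{(j)},\qquad b_{ij}[\varphi]=\psi_i^{(j)}\quad(i\ge2).
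\]
Each $b_{ij}$ is homogeneous of weight $j$, and equals $\sum_l\lambda_{il}y_{lj}$ plus a polynomial in variables of lower order. So the monomials $b^\alpha$, $\alpha\in\cI$, are a basis of $\cA$. Moreover $b_{1j}[\varphi]$ has at most a simple pole, whence $\ord_0b^\alpha[\varphi]\ge-\alpha_1$.

Let $\cA_\mu$ be the span of the $b^\alpha$ with $\alpha_1\le(1+\epsilon|\mu|)d$. By Lemma~\ref{LLN} its codimension is at most $\eta(\epsilon|\mu|)^{-n-1}|\cI|$. We require that the coefficient in $P$ of each monomial in $x$ lie in $\bigcap_\mu\cA_\mu$. This imposes at most
\[
\eta\,(\epsilon d+1)^n|\cI|\sum_{\mu\ne0}(\epsilon|\mu|)^{-n-1}
\]
linear conditions on $\cV$. The series converges, so by \eqref{dimV} a nonzero solution $P$ exists when $\eta$ is small. A monomial in $x$ of degree at most $\epsilon d$ has order at least $-\epsilon d|\mu|$ on $\varphi$, and (c) follows.
\end{proof}

\subsection{Differentiation without loss}
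In the rest of this section $g=(g_1,\dots,g_n)$ is a fixed tuple of algebraically independent meromorphic functions, and
\[
\fp=\{A\in\cR:A[g]\equiv0\},\qquad\fp_j=\fp\cap\cR_j.
\]
We write $\cO_{z_0}$ for the ring of holomorphic germs at $z_0$. For $\xi\in\cO_{z_0}^n$ we put $ge^\xi=(g_1e^{\xi_1},\dots,g_ne^{\xi_n})$.

\begin{theorem}\label{key}
There is a proper Zariski closed subset $Z\subset\TT$, depending only on $\fp$, with the following property. From every nonzero $P\in\cR$ one obtains, by repeatedly applying the operators $x_i\,\partial/\partial x_i$ and $\partial/\partial y_{ij}$, an element $P^*$ such that $P^*[g]\not\equiv0$ and, for all $z_0\in\CC$ and $\nu\in\ZZ$:
\begin{enumerate}
\item If $\ord_{z_0}P[ge^\xi]\ge\nu$ for all $\xi\in\cO_{z_0}^n$, then $\ord_{z_0}P^*[g]\ge\nu$.
\item If $\g(z_0)\in\TT\setminus Z$, and $\ord_{z_0}P[ge^\xi]\ge\nu$ for all $\xi\in\cO_{z_0}^n$ with $\xi(z_0)=0$, then $\ord_{z_0}P^*[g]\ge\nu$.
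\end{enumerate}
\end{theorem}

We first linearize the equations of $g$. Let $\cM$ be the field of meromorphic functions on $\CC$, and let $K_j\subset\cM$ be the fraction field of $\cR_j/\fp_j$. Introduce variables $\xi_{ij}$, $1\le i\le n$, $j\ge0$. A polynomial in these variables is evaluated on a tuple of germs $\xi$ by setting $\xi_{ij}=\xi_i^{(j)}$. In particular, linear forms in the $\xi_{ij}$ are linear differential operators. For $A\in\cR$ put
\[
L_A=\sum_i\Big(x_i\frac{\partial A}{\partial x_i}\Big)[g]\,\xi_{i0}+\sum_{i,j}\frac{\partial A}{\partial y_{ij}}[g]\,\xi_{ij}.
\]
Then $L_A(\xi)=\frac d{d\sigma}A[ge^{\sigma\xi}]\big|_{\sigma=0}$, and so $L_{\partial A}=\frac d{dz}\circ L_A$.

Let $\cN_j$ be the $\cM$-span of the $L_A$ with $A\in\fp_j$. Then $\frac d{dz}\circ\cN_j\subset\cN_{j+1}$. By the conormal sequence, $\cN_j$ is the kernel of the surjection
\begin{equation}\label{conormal}
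\bigoplus_{i,\ l\le j}\cM\xi_{il}\longrightarrow\cM\otimes_{K_j}\Omega_{K_j/\CC},\qquad \xi_{i0}\mapsto\frac{dx_i}{x_i},\quad\xi_{il}\mapsto dy_{il}.
\end{equation}
In characteristic zero, $K_{j+1}\otimes\Omega_{K_j/\CC}\to\Omega_{K_{j+1}/\CC}$ is injective. Hence $\cN_j$ consists exactly of the operators in $\cN_{j+1}$ of order at most $j$. Taking the coefficient of order $j$ therefore identifies the quotients $\cN_j/\cN_{j-1}$ with an increasing sequence of subspaces of $\cM^n$. Choose $j_0\ge1$ and $m\le n$ such that
\begin{equation}\label{stable}
\dim\cN_j-\dim\cN_{j-1}=m\quad(j\ge j_0),
\end{equation}
and put $J=nj_0$. By \eqref{conormal}, these integers can be chosen in terms of $\fp$ alone.

When working at a point $z_0$, we put $t=z-z_0$ and $\cO=\cO_{z_0}$, and extend the scalars of $\cN_j$ to the field of meromorphic germs at $z_0$. The properties just listed persist.

\begin{lemma}\label{lift}
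There is a proper closed subset $Z\subset\TT$, depending only on $\fp$, with the following property. If $\g(z_0)\in\TT\setminus Z$ and $v_0\in\CC^n$, there are $v_1,\dots,v_J\in\cO^n$ such that
\[
\sum_{j=0}^Ja_j\cdot v_j=0\quad\text{for every operator }\ \sum_{j=0}^Ja_j\cdot\xi^{(j)}\ \text{ in }\cN_J.
\]
\end{lemma}

\begin{proof}
Choose a smooth projective variety $W$ with function field $K_J$ such that $(x_1,\dots,x_n)$ defines a morphism $\pi:W\to\PP^n$. Choose it so that the zeros and poles of those $y_{ij}$, $j\le J$, which are nonzero in $K_J$ lie in a simple normal crossing divisor $D$. By generic smoothness there is a proper closed $Z\subset\TT$ such that $W$, and every intersection of components of $D$, is smooth (possibly empty) over $\TT\setminus Z$.

The inclusion $K_J\subset\cM$ defines a holomorphic lift $\hat g:\CC\to W$ of $\g$. Suppose that $\g(z_0)\in\TT\setminus Z$. At $\hat g(z_0)$, the $x_i$ and the local equations of the components of $D$ through this point have independent differentials. Complete them to a system of local coordinates $x_1,\dots,x_n,u_1,\dots,u_s$. Let $\delta$ be the $\CC$-derivation of $K_J$ with $\delta x_i=v_{0,i}x_i$ and $\delta u_l=0$. It preserves the local ring of $W$ at $\hat g(z_0)$.

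Each nonzero $y_{ij}$ is a unit of this ring times a Laurent monomial in the $u_l$. Hence $\delta y_{ij}/y_{ij}$ lies in the local ring, and so is holomorphic at $z_0$ as an element of $\cM$. Since $\g(z_0)\in\TT$, the function $y_{ij}[g]$ is holomorphic at $z_0$ as well. Thus $v_j=(\delta y_{1j},\dots,\delta y_{nj})$ lies in $\cO^n$. Applying $\delta$ to the relations $A(x,y)=0$, $A\in\fp_J$, gives the assertion.
\end{proof}

This $Z$ will be the set in Theorem~\ref{key}. The same construction for larger $J$ could give a larger set, so we cannot apply it with $J$ equal to the order of $P$. The next lemma shows that the information we need propagates from order $J$ to all orders.

\begin{lemma}\label{indicial}
Suppose that $\g(z_0)\in\TT\setminus Z$ and put $\theta=t\,\frac d{dt}$. If $j\ge0$ and $L=\sum_{l=0}^jc_l\cdot\theta^l\xi$ lies in $\cN_j$, with all $c_l\in\cO^n$, then $c_0(z_0)=0$.
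\end{lemma}

\begin{proof}
First let $j\le J$. Expanding the powers of $\theta$ gives $L=c_0\cdot\xi+\sum_{l\ge1}a_l\cdot\xi^{(l)}$ with $a_l\in t\cO^n$. By Lemma~\ref{lift}, $c_0(z_0)\cdot v_0=0$ for every $v_0\in\CC^n$, as required.

In general, attach to $L$ its indicial polynomial $\bar L=\sum_lc_l(z_0)s^l\in\CC[s]^n$. Let $V_j$ be the complex vector space of all $\bar L$, for $L\in\cN_j$ with holomorphic $c_l$. These operators $L$ form a saturated submodule of a free module over the discrete valuation ring $\cO$, so $\dim_\CC V_j=\dim\cN_j$. The indicial polynomial of $\theta\circ L$ is $s\bar L$. Hence $V_j+sV_j\subset V_{j+1}$. We claim that
\begin{equation}\label{generate}
V_{j+1}=V_j+sV_j\qquad(j\ge J).
\end{equation}
By induction, this implies that all elements of all $V_j$ vanish at $s=0$, which is the lemma.

Let $j\ge J$ and let $m'$ be the dimension of the $\CC(s)$-span of $V_j$. Projection to a suitable set of $m'$ coordinates is injective on this span, so $\dim V_j\le m'(j+1)$. On the other hand, \eqref{stable} and $j+1>mj_0$ give
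\[
\dim V_j\ge m(j+1-j_0)>(m-1)(j+1).
\]
Thus $m'\ge m$. Put $U_h=V_j+sV_j+\dots+s^hV_j$. Then $\dim U_h\ge m(h+1)$ for all $h$. Multiplication by $s$ maps $U_h/U_{h-1}$ onto $U_{h+1}/U_h$, so the dimensions of these quotients do not increase with $h$. They are therefore all at least $m$. In particular $\dim U_1\ge\dim V_j+m=\dim V_{j+1}$, which proves \eqref{generate}.
\end{proof}

\begin{lemma}\label{symbol}
Suppose that $\g(z_0)\in\TT\setminus Z$. Let $L=\sum_{l=0}^ja_l\cdot\xi^{(l)}\in\cN_j$, and assume that the operator $\zeta\mapsto L(t\zeta)$ has holomorphic coefficients. Then $a_j$ is holomorphic at $z_0$.
\end{lemma}

\begin{proof}
Write $L(t\zeta)=\sum_{l=0}^jb_l\cdot\zeta^{(l)}$ with $b_l\in\cO^n$. Then $b_j=ta_j$. Since
\[
t^{l+1}(\xi/t)^{(l)}=(\theta-1)(\theta-2)\cdots(\theta-l)\xi,
\]
we have
\[
t^{j+1}L(\xi)=\sum_{l=0}^jt^{j-l}\,b_l\cdot(\theta-1)\cdots(\theta-l)\xi.
\]
Lemma~\ref{indicial} applies to this operator and gives $(-1)^jj!\,b_j(z_0)=0$. Hence $a_j=b_j/t$ is holomorphic.
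\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $0\ne P\in\cR_k$. Substitute
\[
x_i=g_ie^{\xi_{i0}},\qquad y_{ij}=y_{ij}[g]+\xi_{ij}
\]
in $P$. The result is a nonzero power series in the $\xi_{ij}$, $j\le k$, with coefficients in $\cM$. Let $Q$ be its nonzero homogeneous part of lowest degree, say of degree $h$.

Order the variables $\xi_{ij}$ first by $j$ and then by $i$, so that derivatives of higher order are larger, and order monomials lexicographically. Let $p\in\cM$ be the coefficient of the largest monomial occurring in $Q$. By Taylor's formula, $p$ is a nonzero constant multiple of $P^*[g]$ for a derivative $P^*$ of the stated kind. We must prove (a) and (b) for $p$.

We first show that
\begin{equation}\label{inSym}
Q\in\Sym^h\cN_k.
\end{equation}
The localization of $\cR_k$ at $\fp_k$ is a regular local ring. Let $A_1,\dots,A_\tau\in\fp_k$ be a regular system of parameters. The forms $L_{A_1},\dots,L_{A_\tau}$ span $\cN_k$. They are a basis, since by \eqref{conormal} the dimension of $\cN_k$ is $n(k+1)-\operatorname{trdeg}K_k=\tau$. If $h'$ is the order of $P$ in this local ring, we can write
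\[
uP=\sum_{|\beta|=h'}c_\beta A_1^{\beta_1}\cdots A_\tau^{\beta_\tau},
\]
where $u,c_\beta\in\cR_k$, $u\notin\fp$, and not all $c_\beta$ lie in $\fp$. Comparing the terms of lowest degree after the substitution gives $h'=h$ and $u[g]\,Q=\sum c_\beta[g]\,L_{A_1}^{\beta_1}\cdots L_{A_\tau}^{\beta_\tau}$. This proves \eqref{inSym}.

Now fix $z_0$. We make two observations.

First, for $\xi\in\cO^n$ the germ $Q(\xi)$ is the coefficient of $\sigma^h$ in $P[ge^{\sigma\xi}]$. After multiplication by a fixed power of $t$, the latter is holomorphic in $(t,\sigma)$. So if $P[ge^{\sigma\xi}]$ has order at least $\nu$ at $z_0$ for all $\sigma\in\CC$, then so does $Q(\xi)$.

Second, if a polynomial in the $\xi_{ij}$ with meromorphic coefficients has order at least $\nu$ on every $\xi\in\cO^n$, then each coefficient has order at least $\nu$. Indeed, let $\nu'$ be the least order of a coefficient. Dividing by $t^{\nu'}$ and setting $t=0$ leaves a nonzero complex polynomial, and we can choose $\xi$ whose jet at $z_0$ is not a zero of it.

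Together these observations prove (a).

Under the hypotheses of (b), the first observation gives $\ord_{z_0}Q(t\zeta)\ge\nu$ for all $\zeta\in\cO^n$. Introduce new variables $\zeta_{ij}$ by the invertible linear substitution $\xi_{ij}=t\zeta_{ij}+j\zeta_{i,j-1}$, and put
\[
\Lambda=\bigoplus_{i,\ j\le k}\cO\zeta_{ij},\qquad\Lambda'=\Lambda\cap\cN_k.
\]
The second observation, in the variables $\zeta_{ij}$, shows that $t^{-\nu}Q\in\Sym^h\Lambda$. Since $\Lambda'$ is a direct summand of $\Lambda$ that spans $\cN_k$, it follows from \eqref{inSym} that
\[
t^{-\nu}Q\in\Sym^h\Lambda'.
\]

Filter $\Lambda'$ according to the largest variable $\xi_{ij}$ that occurs. Each quotient is a finitely generated $\cO$-module of meromorphic germs, hence free of rank at most one. So $\Lambda'$ has an $\cO$-basis $L_1,\dots,L_\tau$ whose largest variables are pairwise distinct. By Lemma~\ref{symbol}, the coefficient of the largest variable in each $L_a$ is holomorphic. Write
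\[
t^{-\nu}Q=\sum_{|\beta|=h}e_\beta L_1^{\beta_1}\cdots L_\tau^{\beta_\tau},\qquad e_\beta\in\cO.
\]
The products on the right have pairwise distinct largest monomials in the $\xi_{ij}$, each with a holomorphic coefficient. The largest monomial of the sum thus comes from a single term, and its coefficient $t^{-\nu}p$ is holomorphic. This proves (b).
\end{proof}

\section{Proof of the Main Theorems}\label{sMain}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $Z$ be given by Theorem~\ref{key}. Given $Y$ and $\epsilon$, take $P$ and $d$ from Theorem~\ref{aux}, and put $p=P^*[g]\not\equiv0$. The function $p$ is holomorphic wherever $\g\in\TT$.

Suppose that $\g(z_0)\in Y\setminus Z$. If $\xi(z_0)=0$, the germ $ge^\xi$ passes through the same point of $Y$. So Theorems~\ref{aux}(b) and \ref{key}(b) give $\ord_{z_0}p\ge(\kappa-1)d$. Hence
\begin{equation}\label{zeros}
(\kappa-1)d\,N^{(1)}_\g(Y\setminus Z,r)\le N_p(0,r).
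\end{equation}

Suppose that $\g(z_0)\in B$. All the germs $ge^\xi$ have the same vector of orders $\mu\neq0$ at $z_0$. So Theorems~\ref{aux}(c) and \ref{key}(a) give $\ord_{z_0}p\ge-(1+2\epsilon|\mu|)d$. The counting function with multiplicities $|\mu|$ is
\[
\sum_{i=1}^n\big(N_{g_i}(0,r)+N_{g_i}(\infty,r)\big)\le2nT_\g(r)+O(1).
\]
Therefore
\begin{equation}\label{poles}
N_p(\infty,r)\le d\,N_\g^{(1)}(B,r)+4n\epsilon d\,T_\g(r)+O(1).
\end{equation}

Finally, $P^*$ is again a polynomial of degree at most $\epsilon d$ in $x$. So there is a constant $C$ with
\[
\log^+|p|\le\epsilon d\log\max\{1,|g_1|,\dots,|g_n|\}+C\sum_{i,\ j\le k}\log^+|y_{ij}[g]|+C,
\]
where $k$ is the order of $P$. By Lemma~\ref{LLD},
\begin{equation}\label{prox}
m_p(\infty,r)\lexc\epsilon d\,T_\g(r)+o(T_\g(r)).
\end{equation}
The First Main Theorem gives $N_p(0,r)\le N_p(\infty,r)+m_p(\infty,r)+O(1)$. Inserting \eqref{zeros}--\eqref{prox} and dividing by $d$, we find
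\[
(\kappa-1)N^{(1)}_\g(Y\setminus Z,r)\lexc N_\g^{(1)}(B,r)+(4n+2)\epsilon T_\g(r).
\]
Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{noZ}]
Let $K'$ be the differential field in the statement. The Kolchin--Ostrowski theorem \cite{Kol} says that nonzero meromorphic functions whose logarithmic derivatives lie in $K'$ are algebraically dependent over $K'$ only if a nontrivial Laurent monomial in them lies in $K'$. So the $g_i$ are algebraically independent over $K'$, and $\fp_J$ is generated by polynomials in $y$ alone. The operators in $\cN_J$ then have no term of order zero. Hence Lemma~\ref{lift} holds with $Z=\emptyset$ and $v_1=\dots=v_J=0$. The set $Z$ entered the proofs only through that lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $n=\dim X\ge2$. Let $\pi:X\to\PP^n$ be a finite linear projection and put $\g=\pi\circ f$. This curve is Zariski dense and $T_\g=T_f+O(1)$. Let $Z$ be given by Theorem~\ref{sharp}, and let $b$ be the degree of a hypersurface containing $Z$. The set $Y'=\pi(Y)\cap\TT$ has codimension at least $2$, so
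\begin{align*}
N_f^{(1)}(Y,r)&\le N^{(1)}_\g(B,r)+N_\g^{(1)}(Z,r)+N^{(1)}_\g(Y'\setminus Z,r)\\
&\lexc(2n+b+3)T_f(r).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fewnomial}]
Let $N^*(r)$ count the common zeros of $F(g)$ and $G(g)$ without multiplicity. At each of them, $\g$ lies in $B$ or in $\{F=G=0\}$. By Theorem~\ref{main},
\begin{equation}\label{Nstar}
N^*(r)\lexc c_0T_\g(r),
\end{equation}
with $c_0$ independent of $F$ and $G$.

We control multiplicities and proximity by Cartan's theorem, applied to the terms of $F$ as in \cite{LW}. Write $F=\sum_{j=0}^\ell a_jx^{{\bf i}(j)}$ with ${\bf i}(0)=0$. The curve
\[
\mathfrak g=[a_0:a_1g^{{\bf i}(1)}:\dots:a_\ell g^{{\bf i}(\ell)}]:\CC\to\PP^\ell
\]
is linearly nondegenerate, and $T_{\mathfrak g}=O(T_\g)$. Apply Theorem~\ref{cartan} to the coordinate hyperplanes and $H=\{\sum X_j=0\}$. The coordinate hyperplanes are met only at points of $\g^{-1}(B)$, and at most $\ell$ of them at a time. With the First Main Theorem for $H$, we obtain
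\begin{equation}\label{excess}
m_{\mathfrak g}(H,r)+N_{\mathfrak g}(H,r)-N^{(\ell)}_{\mathfrak g}(H,r)\lexc\ell^2N^{(1)}_\g(B,r)+o(T_\g(r)).
\end{equation}
Since the first coordinate of $\mathfrak g$ is a nonzero constant,
\begin{equation}\label{compare}
m_{F(g)}(0,r)\le m_{\mathfrak g}(H,r)+O(1),\qquad\ord_z^+F(g)\le\ord_z\mathfrak g^*H.
\end{equation}
The proximity term of $T_{\gcd}$ is at most $m_{F(g)}(0,r)$, and a common zero $z$ has multiplicity at most $\ell+(\ord_z\mathfrak g^*H-\ell)^+$. Hence
\[
T_{\gcd}(F(g),G(g),r)\lexc\ell N^*(r)+\ell^2N^{(1)}_\g(B,r)+o(T_\g(r)),
\]
and we may take $c=c_0+n+2$.

The map $x\mapsto(x_1^{k_1},\dots,x_n^{k_n})$ is finite. Composition with it therefore preserves coprimality, as well as the constant term and the number of terms. This gives \eqref{powers}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{AR}]
If $f$ or $g$ is constant, it is not a root of unity and there are no common zeros. If $f$ and $g$ are algebraically independent, apply \eqref{powers} with $F=x_1-1$ and $G=x_2-1$.

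In the remaining case we argue as in \cite{AR}. The image of $(f,g)$ lies in an irreducible plane curve, and by multiplicative independence this curve is not a torsion translate of a subtorus. By the theorem of Ihara, Serre and Tate \cite{Lang}, it contains only finitely many points $(a,b)$ whose coordinates are roots of unity. Summing over these points,
\[
N_{\gcd}(f^k-1,g^l-1,r)\le\sum_{(a,b)}N_f(a,r)=O(T_f(r)),
\]
uniformly in $k$ and $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smt}]
(a) Choose a quotient of two linear forms on the ambient projective space that is nonconstant on $X$ and takes distinct finite values $a_j$ at the points $p_j$. Let $u$ be its composition with $f$, so that $T_u\le T_f+O(1)$. The proximity of $f$ to $p_j$ is at most $m_u(a_j,r)+O(1)$, and the multiplicities of $f^*p_j$ are at most those of the zeros of $u-a_j$. Thus
\[
T_{p_j,f}(r)\le N_f^{(1)}(p_j,r)+T_u(r)-N_u^{(1)}(a_j,r)+O(1).
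\]
Sum over $j$. Theorem~\ref{main} bounds the sum of the first terms. By Theorem~\ref{cartan} with $\ell=1$, the remaining terms contribute at most $3T_f(r)$ outside a set of finite measure.

(b) Let $U\subset X$ be a nonempty affine open set. Use $f$ to identify its coordinate ring with a ring $\CC[u_1,\dots,u_s]$ of meromorphic functions. By generic smoothness there is a nonzero $h\in\CC[u,u']$ such that $W=\operatorname{Spec}\CC[u,u',1/h]$ is smooth over $U$. Write $\pi:W\to U$ for the projection. The functions $u,u',1/h$ define a Zariski dense curve $f_1$ in the projective closure $\overline W$, and $T_{f_1}\lexc O(T_f)$ by Lemma~\ref{LLD}. The points with $f_1(z)\notin W$ have counting function at most $T_{f_1}(r)+O(1)$. None of this depends on $D$.

Differentiation maps $\cO_{U,\pi(w)}$ into $\cO_{W,w}$ for each $w\in W$. Let $v$ be a local equation of $D$. The zero set of $v'$ on $\pi^{-1}(D)$ does not depend on the choice of $v$. Let $Y$ be the union of the sets $\Delta\cap\{v'=0\}$, where $\Delta$ runs over the components of $\pi^{-1}(D)$ on which $v'$ does not vanish identically. Then $\codim Y\ge2$.

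Suppose that $f^*D$ has multiplicity at least $2$ at $z_0$ and that $w=f_1(z_0)\in W$. Then $v(w)=v'(w)=0$. If $w\notin Y$, then $v'$ vanishes on every component of $\pi^{-1}(D)$ through $w$. As $\pi$ is smooth, $\pi^*D$ is reduced, and so $v'/v\in\cO_{W,w}$. This is impossible, because the meromorphic function $v'/v$ has a pole at $z_0$. Hence $w\in Y$, and (b) follows from Theorem~\ref{main} applied to $f_1$ and the closure of $Y$.

(c) Put $D=\sum H_j$. At most $n$ of the hyperplanes pass through any point. Therefore
\[
\sum_{j=1}^qN_f^{(n)}(H_j,r)\le N_f^{(1)}(D,r)+n^2\big(N_f^{(2)}(D,r)-N_f^{(1)}(D,r)\big).
\]
Now combine Theorem~\ref{cartan} with (b).
\end{proof}

\section{GCD with Moving Targets}\label{moving}

A meromorphic function $a$ is small with respect to $\g$ if $T_a(r)=o(T_\g(r))$. Levin and Wang \cite{LW} also proved Theorem~\ref{tLW} for polynomials with small coefficients. Our uniform bound extends to this setting, because Theorem~\ref{main} allows the coefficients to be adjoined to the curve.

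\begin{theorem}\label{tmoving}
Let $g_1,\dots,g_n$, $n\ge2$, be meromorphic functions. Let $K$ be a finitely generated extension of $\CC$ consisting of functions that are small with respect to $\g$, and assume that $g_1,\dots,g_n$ are algebraically independent over $K$. Then there is a constant $c$ such that both inequalities of Theorem~\ref{fewnomial} hold for all coprime $F,G\in K[x_1,\dots,x_n]$ such that $F(0)\not\equiv0$ and $F$ has $\ell+1\ge2$ terms.
\end{theorem}

\begin{proof}
Let $b=(b_1,\dots,b_s)$ be a transcendence basis of $K$ over $\CC$. The curve $[1:g:b]$ is Zariski dense in $\PP^{n+s}$, and its characteristic function is $(1+o(1))T_\g(r)$.

The ring $K[x]$ is finite over $\CC(b)[x]$. So the contraction of the ideal $(F,G)$ to $\CC(b)[x]$ is either the unit ideal or has height at least $2$. In either case it contains two nonzero coprime elements $F_1,G_1$. Multiplying by elements of $\CC(b)$, we may take them to be primitive polynomials over $\CC[b]$, and then they are coprime in $\CC[x,b]$.

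Express $F_1$ and $G_1$ as $K[x]$-linear combinations of $F$ and $G$. Away from $\g^{-1}(B)$ and the poles of finitely many elements of $K$, every common zero of $F(g)$ and $G(g)$ is a point where $(g,b)$ lies in $\{F_1=G_1=0\}$. Theorem~\ref{main} for $[1:g:b]$ therefore gives \eqref{Nstar}, with $c_0$ depending only on $g$ and $K$.

Define $\mathfrak g$ as in the proof of Theorem~\ref{fewnomial}. It is linearly nondegenerate, since the $g_i$ are algebraically independent over $K$. The zeros and poles of the $a_j$ contribute $o(T_\g(r))$, so \eqref{excess} is unchanged. In \eqref{compare} one must add $m_{a_0}(0,r)$ and $\ord_z^+a_0$ to the respective right-hand sides, and these also contribute $o(T_\g(r))$. The rest of that proof applies unchanged.
\end{proof}

\end{document}
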